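\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Vector bundles on loop spaces and Kirwan surjectivity]{Vector bundles on loop spaces and Kirwan surjectivity for Hamiltonian loop group quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Loop groups, $H$-spaces, Chern classes, symplectic quotients, $K$-theory}
\subjclass[2020]{Primary: 55R40, 53D20; Secondary: 55P45, 55N15}

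\begin{abstract}
Let $G$ be a compact, simple, simply connected Lie group. We prove a splitting theorem for complex vector bundles of finite rank on $\Omega G$ and, more generally, on connected $H$-spaces: modulo nilpotents, the Chern roots are cohomology classes of degree two, and their periods are algebraic integers. We then decide whether Kirwan surjectivity for Hamiltonian loop group quotients, which Harada and Selick proved using families of Fredholm operators, can be achieved with vector bundles. Over the integers it cannot, for any $G$. In rational cohomology of even degree it can precisely when $G=SU(2)$. For the other groups, the cohomology of the quotient cannot in general be pulled back from any finite-dimensional equivariant space. The proof converts Bott integrality into a Frobenius relation at large primes and then differentiates that relation.
\end{abstract}

\maketitle

\tableofcontents

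\section{Introduction}\label{sec:intro}

This manuscript contains two results. The first is a splitting theorem for the Chern classes of vector bundles on loop spaces. The second is an application of the first. It shows that the Kirwan surjectivity theorems for loop groups of Bott, Tolman, and Weitsman \cite{BTW04} and of Harada and Selick \cite{HS10} are infinite-dimensional in an essential way.

We begin with the classical situation. Suppose that a compact Lie group $G$ acts on a compact symplectic manifold $M$ with moment map $\mu$. Kirwan \cite{Kir84} proved that restriction from $M$ to $\mu^{-1}(0)$ is onto in rational equivariant cohomology, and Harada and Landweber \cite{HL07} proved the same in integral equivariant $K$-theory. The latter statement is very concrete: the $G$-vector bundles on $M$ restrict to generators of $K^0_G(\mu^{-1}(0))$.

Now let $\M$ be a Hamiltonian space for the loop group $LG$, with proper moment map $\mu$. By \cite[Theorem 2]{BTW04} and \cite[Theorem 1.1]{HS10} respectively, there are surjections
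\begin{equation}\label{eq:Kirwan}
H^*_G(\M;\Q)\onto H^*_G(\mu^{-1}(0);\Q),\qquad K^*_G(\M)\onto K^*_G(\mu^{-1}(0)).
\end{equation}
Since $\M$ is not compact, $K^*_G(\M)$ is defined here by families of Fredholm operators. For explicit computations one would like the generators to be vector bundles, as they are in the classical case. The space $\M$ is fibered over a compact manifold with fiber the based loop group $\Omega G$, so we are led to ask which Chern classes a vector bundle on $\Omega G$ can have. The answer depends only on the existence of a multiplication on $\Omega G$.

For a space $Y$, let $\overline H^*(Y)$ be the quotient of $H^*(Y;\Q)$ by its ideal of nilpotent elements.

\begin{theorem}\label{theorem:splitting}
Let $Y$ be a connected $H$-space of CW homotopy type with finite Betti numbers, and let $E$ be a complex vector bundle of rank $n$ on $Y$. Then there are classes $a_1,\dots,a_n\in\overline H^2(Y)\otimes\Qbar$ such that
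\[
c(E)=(1+a_1)\cdots(1+a_n)\quad\text{in }\overline H^*(Y)\otimes\Qbar .
\]
Each $a_i$ takes algebraic integer values on $\pi_2(Y)$. The same holds for any class in $K^0(Y)$ whose rational Chern classes $c_k$ vanish for $k>n$.
\end{theorem}

In other words, the Chern roots already exist on $Y$, and there is no need to pass to a flag bundle. For instance, every vector bundle on $\Omega S^5$ has vanishing rational Chern classes. For $G$ simple and simply connected, every vector bundle on $\Omega G$ has Chern character
\begin{equation}\label{eq:slopes}
\ch E=e^{\alpha_1x}+\dots+e^{\alpha_nx},
\end{equation}
where $x$ generates $H^2(\Omega G;\Z)$ and the $\alpha_i$ are algebraic integers. The tautological bundle on $\mathbb{H}P^\infty$ shows that the multiplication on $Y$ is needed. A nontrivial $SU(2)$-bundle on $S^1\times S^3$ shows that the nilpotents must be divided out. We also determine exactly which elements of $K^0(\Omega G)$ are finite-dimensional in the sense of $\lambda$-rings (Proposition~\ref{prop:lambda}). Irrational $\alpha_i$ do occur among them.

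To state the application, fix a central element $c\in G$. Let $\M_g$ be the Hamiltonian $LG$-space of flat connections on a surface of genus $g$ with one boundary circle, with moment map normalized so that
\[
Z_g:=\mu^{-1}(0)=\Big\{(a_1,b_1,\dots,a_g,b_g)\in G^{2g}\ \Big\vert\ \prod_i[a_i,b_i]=c\Big\}.
\]
We write $X_G$ for the Borel construction of a $G$-space $X$.

\begin{theorem}\label{theorem:main}
Let $G$ be a compact, simple, simply connected Lie group of rank $r$. There is an integer $g_0$, depending only on $G$, such that (1) and (2) hold for all $g\ge g_0$.
\begin{enumerate}
\item The restrictions of the finite-rank $G$-vector bundles on $\M_g$ generate a proper subgroup of $K^0_G(Z_g)$. The quotient by this subgroup has rank at least $r-1$.
\item Suppose $r\ge2$. Consider all maps $(\M_g)_G\to N_\Gamma$, where $\Gamma$ is a compact Lie group and $N$ is a finite $\Gamma$-CW complex. The images of all the induced maps $H^*_\Gamma(N;\Q)\to H^*_G(Z_g;\Q)$ together generate a subring which does not contain $H^{\mathrm{even}}_G(Z_g;\Q)$. In particular, this ring is not generated by Chern classes of $G$-vector bundles on $\M_g$.
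\item Suppose $G=SU(2)$. Then for every Hamiltonian $LG$-space $\M$ with proper moment map, the Chern classes of the finite-rank $G$-vector bundles on $\M$ generate $H^{\mathrm{even}}_G(\mu^{-1}(0);\Q)$.
\end{enumerate}
\end{theorem}

The failure in (1) is not caused by singularities of the quotient. When $G=SU(m)$ and $c$ generates the center, $Z_g/G$ is the smooth moduli space of stable bundles of coprime rank and degree with fixed determinant, and the missing classes can be taken in $K^0(Z_g/G)$. Part (2) says that \eqref{eq:Kirwan} cannot be obtained by mapping $\M_g$ to a compact Hamiltonian or quasi-Hamiltonian space, even for a different compact group.

A word on conventions is in order. Vector bundles are complex, topological and of finite rank. For a space $Y$ we put $K^0(Y)=[Y,\Z\times BU]$, and equivariant $K$-theory is the representable theory used in \cite{HS10}.

We next outline the proof of Theorem~\ref{theorem:splitting}. Using the multiplication, we map a product of James constructions into $Y$. On such a product Bott's integrality theorem says that the power sums of the Chern roots are highly divisible. Modulo a large prime $p$, this forces the $p$-th power of a Chern root to lie, up to a discriminant, in the ideal generated by the $p$-th powers of the cohomology generators. A count of degrees eliminates all generators of degree greater than two. Differentiating the relation that remains shows that the root is linear. For Theorem~\ref{theorem:main}, we subdivide loops in order to map any compact part of $\Omega G$ into $Z_g$, and we compare \eqref{eq:slopes} with the Chern characters of the index classes of Atiyah and Bott \cite{AB83}.

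Theorem~\ref{theorem:splitting} belongs to a family of results which say that bundles of finite rank on very large spaces are rigid. For algebraic bundles on infinite projective space this is the theorem of Barth and Van de Ven \cite{BV74} and Tyurin \cite{Tyu76}. For classifying spaces, the cohomological statement is due to Adams and Mahmud \cite{AM76}, from whom we take the idea of working at all large primes. The bundles themselves were studied by Dwyer and Zabrodsky \cite{DZ87}, Notbohm \cite{Not91}, and Jackowski and Oliver \cite{JO96}; for related techniques on infinite loop spaces see McGibbon \cite{McG97}. These topological results rest on the supply of maps out of $B\Z/p$, or on nontrivial $p$-th powers in cohomology. Our test spaces have neither, and it is the vanishing of $p$-th powers that drives our argument. The relation which we obtain is of the kind that defines tight closure \cite{HH90}, and the device of differentiating such a relation is familiar from the work of Fedder \cite{Fed93} and Hara \cite{Har98}. Our subdivision of loops is modeled on the finite-dimensional approximations of \cite{BTW04}.

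We should say plainly what is not achieved here. We do not prove the $K$-theoretic generation theorem for quasi-Hamiltonian quotients proposed in \cite{HS10}. What we show is that the additional generators in such a theorem cannot in general be vector bundles on $\M$. Also, Theorem~\ref{theorem:splitting} concerns Chern classes, and we do not claim that $E$ itself splits. Finally, we do not know whether an irrational $\alpha_i$ can occur in \eqref{eq:slopes} for an actual vector bundle. Proposition~\ref{prop:lambda} shows that the $\lambda$-ring structure of $K$-theory does not exclude it.

The manuscript is organized as follows. Section~\ref{sec:background} collects the facts we need about loop groups and Hamiltonian $LG$-spaces. Section~\ref{sec:James} proves Theorem~\ref{theorem:splitting} and describes the finite-dimensional elements of $K^0(\Omega G)$. Section~\ref{sec:finite} proves Theorem~\ref{theorem:main}. The argument in characteristic $p$ is pure algebra and is given in the Appendix.

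\section{Background: loop groups and Hamiltonian $LG$-spaces}\label{sec:background}

Throughout, $G$ is compact, simple and simply connected, of rank $r$, with exponents $1=e_1<e_2\le\dots\le e_r$. The space $\Omega G$ has the homotopy type of a CW complex of finite type with cells only in even dimensions \cite{Bot58}. Its rational cohomology is a polynomial ring on primitive classes of degrees $2e_1,\dots,2e_r$. We take the first of these to be a generator $x$ of $H^2(\Omega G;\Z)$. The double suspension
\[
\sigma\colon H^{k+2}(BG;\Q)\to H^k(\Omega G;\Q),\qquad k>0,
\]
annihilates decomposable classes and maps the indecomposables isomorphically onto the primitives. For $k\ge 2$ the class $x^k$ is not primitive. Hence the primitives of degree at least four, which form a space of dimension $r-1$, meet the subring $\Q[x]$ only in zero.

We refer to \cite{AMM98, HS10} for the definition of a Hamiltonian $LG$-space, where loops have a fixed Sobolev class $s>3/2$. By \cite[Theorem 8.3]{AMM98}, such a space $\M$ with proper moment map is the pullback of the holonomy fibration $L\g^*\to G$ along the moment map $\Phi\colon M\to G$ of a compact quasi-Hamiltonian $G$-space $M$, and every compact $M$ arises in this way. By \cite[Section 3]{HS10}, holonomy gives a $G$-homotopy equivalence from $\M$ to
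\begin{equation}\label{eq:model}
\big\{(m,\lambda)\ \big\vert\ m\in M,\ \lambda\colon[0,1]\to G \text{ continuous},\ \lambda(0)=e,\ \lambda(1)=\Phi(m)\big\}.
\end{equation}
It identifies $\mu^{-1}(0)$ with the set $\Phi^{-1}(e)$ of pairs in which $\lambda$ is constant. From now on we use \eqref{eq:model} as our model of $\M$.

The space $\M_g$ corresponds to $M=G^{2g}$ and $\Phi=c^{-1}\prod_i[a_i,b_i]$. A point $m\in Z_g$ determines an inclusion of the fiber
\[
j\colon\Omega G\to\M_g,\qquad \lambda\mapsto(m,\lambda).
\]
Because $G^{2g}$ is connected and $G$ is simply connected, the homotopy class of $j$ does not depend on $m$.

Finally, we record a consequence of the Atiyah--Segal completion theorem \cite{AS69}. Let $\Gamma$ be a compact Lie group and $N$ a finite $\Gamma$-CW complex. Then
\begin{equation}\label{eq:AS}
H^{2k}_\Gamma(N;\Q)\text{ is spanned by the classes }\ch_k(V),\text{ for $V$ a $\Gamma$-vector bundle on }N.
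\end{equation}
Indeed, by that theorem the image of $K^0_\Gamma(N)$ in the $K$-theory of a finite skeleton of $N_\Gamma$ coincides with the image of the $K$-theory of a sufficiently large skeleton, and on the latter the Chern character is a rational isomorphism.

\section{Splitting via products of James constructions}\label{sec:James}

In this section we prove Theorem~\ref{theorem:splitting}. We first describe the test spaces and the integrality which they impose.

Let $J(S^{2m})\simeq\Omega S^{2m+1}$ be the James construction \cite{Jam55}. Given positive integers $m_1,\dots,m_d$, put
\[
P=J(S^{2m_1})\times\dots\times J(S^{2m_d}).
\]
Then $H^*(P;\Q)=\Q[x_1,\dots,x_d]$, where $x_j$ has degree $2m_j$ and restricts to the generator on $S^{2m_j}$. For a multi-index $a=(a_1,\dots,a_d)$ we write $a!=a_1!\cdots a_d!$.

\begin{lemma}\label{lemma:Bott}
Let $\xi\in K^0(P)$ and $k\ge1$. The coefficient of $x^a$ in $k!\,\ch_k(\xi)$ lies in $(k!/a!)\,\Z$. It suffices for $\xi$ to be defined on the $2k$-skeleton of $P$.
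\end{lemma}

\begin{proof}
We may assume that $x^a$ has degree $2k$. Consider the multiplication map from the product of spheres $\prod_j(S^{2m_j})^{a_j}$ to the $2k$-skeleton of $P$. The class $x_j$ pulls back to the sum of the generators of the $a_j$ spheres in the $j$-th group. So $x^a$ evaluates to $a!$ on the fundamental class, and the other monomials evaluate to zero. By Bott periodicity, the Chern character is integral on a product of even-dimensional spheres.
\end{proof}

The next lemma is a classical observation of Fatou.

\begin{lemma}\label{lemma:Fatou}
Let $\alpha_1,\dots,\alpha_n$ be algebraic numbers with $\sum_i\alpha_i^k\in\Z$ for all $k\ge1$. Then each $\alpha_i$ is an algebraic integer, and $\sum_i\alpha_i^p\equiv\sum_i\alpha_i \pmod p$ for every prime $p$.
\end{lemma}

\begin{proof}
The series $\sum_i(1-\alpha_iT)^{-1}$ has integer coefficients, so it converges on the open unit disc for each non-archimedean absolute value of $\Qbar$. It has a pole at $1/\alpha_i$ whenever $\alpha_i\ne0$. Hence $|\alpha_i|\le1$ for all such absolute values. The congruence follows from $\sum\alpha_i^p\equiv(\sum\alpha_i)^p$ modulo $p$ and Fermat's little theorem.
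\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:splitting}]
Let $\xi\in K^0(Y)$ have rational Chern classes $c_k=0$ for $k>n$. We establish the following statements in turn.
\begin{enumerate}
\item There are a product $P$ as above and a map $\phi\colon P\to Y$ which induces an isomorphism $\overline H^*(Y)\to H^*(P;\Q)$ in degrees at most $2n$.
\item The total Chern class of $\phi^*\xi$ is a product of $n$ linear factors over $\Qbar$.
\item The resulting classes $a_i$ take algebraic integer values on $\pi_2(Y)$.
\end{enumerate}

For the first statement, recall Hopf's theorem that $H^*(Y;\Q)$ is a free graded commutative algebra. Thus $\overline H^*(Y)$ is the polynomial ring on the generators of even degree. Since $Y$ is a simple space, the generators define a rational equivalence from $Y$ to a product of Eilenberg--MacLane spaces. The indecomposables are therefore dual to $\pi_*(Y)\otimes\Q$.

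Choose maps $u_j\colon S^{2m_j}\to Y$, for $1\le j\le d$, which form a basis of $\bigoplus_{1\le m\le n}\pi_{2m}(Y)\otimes\Q$. We may assume that $Y$ is a CW complex whose multiplication has a strict unit. Then $u_j$ extends to $J(S^{2m_j})$, by sending a word to the product of the images of its letters, bracketed from the left. Multiplying these extensions gives $\phi\colon P\to Y$. The map $\phi^*$ factors through $\overline H^*(Y)$, since $H^*(P;\Q)$ has no nilpotents. By construction it is an isomorphism on indecomposables in degrees at most $2n$, and both rings are polynomial. This proves (1).

For the second statement, let
\[
f(T)=T^n-c_1(\phi^*\xi)\,T^{n-1}+\dots+(-1)^nc_n(\phi^*\xi).
\]
Because the higher Chern classes vanish, the sum of the $k$-th powers of the roots of $f$ is $k!\,\ch_k(\phi^*\xi)$ for every $k\ge1$. By Lemma~\ref{lemma:Bott}, $f$ satisfies the hypothesis of Theorem~\ref{theorem:algebra}. That theorem says that the roots of $f$ lie in $H^2(P;\Qbar)$, which is (2). The factorization involves only degrees at most $2n$. By (1) it therefore holds in $\overline H^*(Y)\otimes\Qbar$.

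For the third statement, extend a given $u\in\pi_2(Y)$ to $J(S^2)$ as above, and let $x$ be the generator of $H^2(J(S^2))$. The pullback of $\xi$ has Chern roots $\langle a_i,u\rangle x$. Lemma~\ref{lemma:Bott} gives $\sum_i\langle a_i,u\rangle^k\in\Z$ for all $k\ge1$, and Lemma~\ref{lemma:Fatou} applies.
\end{proof}

We now show that Theorem~\ref{theorem:splitting} is sharp as a statement about $K$-theory. Call $\xi\in K^0(\Omega G)$ \emph{finite-dimensional of rank $n$} if it has rank $n\ge0$ and $\lambda^k\xi=0$ for all $k>n$. For $b$ in the $K$-homology group $K_0(\Omega G)$, define a polynomial
\[
h_b(\alpha)=\langle e^{\alpha x},\ch b\rangle\in\Q[\alpha].
\]
Since $x$ is primitive, $b\mapsto h_b$ is a ring homomorphism for the Pontryagin product. Call an algebraic number $\alpha$ \emph{admissible} if $h_b(\alpha)$ is an algebraic integer for all $b$.

\begin{proposition}\label{prop:lambda}
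The formula $\ch\xi=\sum_ie^{\alpha_ix}$ defines a bijection between the finite-dimensional elements of rank $n$ in $K^0(\Omega G)$ and the Galois-invariant multisets of $n$ admissible numbers. For $G=SU(2)$, the admissible numbers are exactly the algebraic integers.
\end{proposition}

\begin{proof}
Since $\Omega G$ has only even cells, $K^0(\Omega G)=\Hom(K_0(\Omega G),\Z)$. Thus $\ch$ is injective, and its image consists of the classes which pair integrally with every $\ch b$.

If $\xi$ is finite-dimensional of rank $n$, then $\gamma^k(\xi-n)=0$ for $k>n$. As $c_k(\xi)$ is the component of degree $2k$ of $\ch\gamma^k(\xi-n)$, it vanishes for $k>n$. By Theorem~\ref{theorem:splitting} we have $\ch\xi=\sum_ie^{\alpha_ix}$, and the multiset of the $\alpha_i$ is unique, hence Galois-invariant. Moreover
\[
\sum_ih_b(\alpha_i)^k=\langle\xi,b^k\rangle\in\Z
\]
for all $b$ and $k$. So the $\alpha_i$ are admissible, by Lemma~\ref{lemma:Fatou}.

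Conversely, given a Galois-invariant multiset of admissible numbers, each sum $\sum_ih_b(\alpha_i)$ is a rational algebraic integer. Hence $\sum_ie^{\alpha_ix}=\ch\xi$ for a unique $\xi$. The Adams operations are given by $\ch\psi^k\xi=\sum_ie^{k\alpha_ix}$. It follows that $\ch\lambda_t(\xi)=\prod_i(1+te^{\alpha_ix})$, a polynomial of degree $n$.

Finally, $K_0(\Omega SU(2))$ is the polynomial ring on the reduced fundamental class $b$ of $S^2$, and $h_b(\alpha)=\alpha$.
\end{proof}

\section{Non-surjectivity via finite-dimensional approximations}\label{sec:finite}

The previous section controls the restriction to $\Omega G$ of a vector bundle on $\M_g$. To draw conclusions about $Z_g$ we need two more ingredients: a way to see $\Omega G$ inside $Z_g$, and a supply of classes which violate \eqref{eq:slopes}.

\begin{proposition}\label{prop:approx}
Let $C$ be a finite complex and $\kappa\colon C\to\Omega G$ a map. For all sufficiently large $g$ there is a map $\psi\colon C\to Z_g$ whose composite with the inclusion $Z_g\subset\M_g$ is homotopic to $j\circ\kappa$.
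\end{proposition}

\begin{proof}
Let $\Psi\colon G^4\to G$ be the product of two commutators, and let $a,b$ generate a dense subgroup of $G$. Then $\Psi(a,b,b,a)=e$. This point has finite stabilizer, so it is a regular point of the moment map $\Psi$ \cite[Section 4]{AMM98}. Hence $\Psi$ has a continuous section $s$ over a neighborhood $U$ of $e$. Every element of $G$ is a commutator, so we may also fix $a_0,b_0$ with $[a_0,b_0]=c$.

For $z\in C$, let $\gamma_z(t)=\kappa(z)(1-t)$. By compactness there is an $N$ such that $\gamma_z(t)^{-1}\gamma_z(t')\in U$ whenever $z\in C$ and $|t-t'|\le1/N$. For $u\in[0,1]$ and $1\le i\le N$, put
\[
s_i(z,u)=s\Big(\gamma_z\big(\tfrac{(i-1)u}{N}\big)^{-1}\,\gamma_z\big(\tfrac{iu}{N}\big)\Big)\in G^4 .
\]
For $g\ge2N+1$, define
\[
m(z,u)=\big(a_0,b_0,\,s_1(z,u),\dots,s_N(z,u),\,e,\dots,e\big)\in G^{2g}.
\]
The product of commutators telescopes, and so $\Phi(m(z,u))=\gamma_z(u)$. The path
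\[
\lambda_{z,u}(t)=\gamma_z\big(1-t(1-u)\big)
\]
runs from $e$ to $\gamma_z(u)$. Therefore $(z,u)\mapsto(m(z,u),\lambda_{z,u})$ is a homotopy of maps $C\to\M_g$.

At $u=1$ the path is constant, so we obtain a map $\psi\colon C\to Z_g$. At $u=0$ the point $m(z,0)$ does not depend on $z$ and $\lambda_{z,0}=\kappa(z)$, so we obtain $j\circ\kappa$.
\end{proof}

The classes in the next proposition are the index classes of Atiyah and Bott \cite{AB83}. We recall their construction in the model \eqref{eq:model}. Let $\overline G$ be the quotient of $G$ by its center, and note that the center acts trivially on $\M_g$.

\begin{proposition}\label{prop:index}
For each complex representation $V$ of $\overline G$ there is a class $\xi_V\in K^0_{\overline G}(\M_g)$ such that, after the group action is forgotten,
\[
j^*\ch_k(\xi_V)=\sigma\big(\ch_{k+1}(V)\big)\qquad\text{for all }k\ge1 .
\]
\end{proposition}

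\begin{proof}
Write the closed surface $\Sigma$ of genus $g$ as a wedge of $2g$ circles with a disc attached along the product of commutators. Let $(m,\lambda)\in\M_g$. The point $m$ defines a flat $\overline G$-bundle on the wedge. Its pullback to the boundary of the disc has holonomy equal to the image of $\Phi(m)$ in $\overline G$, and $\lambda$ gives a trivialization of this pullback. Gluing in the trivial bundle on the disc, we obtain a principal $\overline G$-bundle on $\M_g\times\Sigma$, equivariant for conjugation. Let $\mathcal V$ be the vector bundle associated to $V$.

The top cell of $\Sigma$ splits off stably. Together with Bott periodicity, this gives a natural map
\[
K^0_{\overline G}(\M_g\times\Sigma)\to K^{-2}_{\overline G}(\M_g)\cong K^0_{\overline G}(\M_g),
\]
which the Chern character carries to integration over $\Sigma$. Let $\xi_V$ be the image of $\mathcal V$.

Over $\Omega G\times\Sigma$, the principal bundle is pulled back along the pinch map $\Sigma\to\Sigma\vee S^2$. On $\Sigma$ it is a fixed bundle, and on $S^2$ it is the bundle with clutching function $\lambda$. The first contributes to the integral only in degree zero. The second contributes the double suspension, once $\Sigma$ is suitably oriented.
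\end{proof}

We can now prove the second theorem of the introduction.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $V_0$ be the complexified adjoint representation. Then $\sigma(\ch_2V_0)=Dx$ for a nonzero integer $D$. Fix a prime $p$ which does not divide $D$. Let $\kappa\colon C\to\Omega G$ be the inclusion of the skeleton of dimension $2\max(p,e_r)$. Choose $g_0$ so that Proposition~\ref{prop:approx} provides $\psi\colon C\to Z_g$ for all $g\ge g_0$; the bound in its proof does not depend on $c$. In degrees up to $\dim C$ we identify the cohomology of $C$ with that of $\Omega G$. Forgetting the group action, we define
\[
\Theta=\psi^*\circ\ch\colon K^0_G(Z_g)\to H^*(C;\Q).
\]
For any class $\xi$ on $\M_g$, Proposition~\ref{prop:approx} gives
\begin{equation}\label{eq:Theta}
\Theta(\xi|_{Z_g})=\kappa^*j^*\ch\xi .
\end{equation}
Let $B\subset K^0_G(Z_g)$ be the subgroup generated by the restrictions of $G$-vector bundles on $\M_g$.

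We begin with the rank estimate in (1). By \eqref{eq:slopes} and \eqref{eq:Theta}, $\Theta(B)$ lies in the image of $\Q[x]$. On the other hand, by \eqref{eq:AS} the classes $\ch_{k+1}(V)$ span $H^{2k+2}(B\overline G;\Q)=H^{2k+2}(BG;\Q)$. The same is true jointly for any finite set of degrees, as one sees by applying Adams operations. By Proposition~\ref{prop:index}, the classes $\Theta(\xi_V|_{Z_g})$ therefore span the primitives, modulo constants. The primitives of degree at least four are independent modulo $\Q[x]$. Hence $K^0_G(Z_g)/B$ has rank at least $r-1$.

Next we show that $B$ is a proper subgroup for every $G$, including $SU(2)$. Choose a map $S^3\to G$ generating $\pi_3(G)$, with sign such that the looped map $\Omega S^3\to\Omega G$ pulls $x$ back to the generator of $H^2(\Omega S^3)$. We denote this generator by $x$ as well. Let $\beta\in H_2(\Omega G)$ be the image of the dual generator, and let $\beta^p$ be its Pontryagin power, so that $\langle x^p,\beta^p\rangle=p!$. Put
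\[
\theta(\xi)=\langle\Theta(\xi),\beta^p\rangle-\langle\Theta(\xi),\beta\rangle .
\]
If $E$ is a vector bundle on $\M_g$, then by \eqref{eq:slopes} and Lemma~\ref{lemma:Fatou},
\[
\theta(E|_{Z_g})=\sum_i\alpha_i^p-\sum_i\alpha_i\in p\,\Z .
\]
So $\theta(B)\subset p\,\Z$. The components of positive degree of $j^*\ch\xi_{V_0}$ are primitive, and so they vanish on $\beta^p$. Hence $\theta(\xi_{V_0}|_{Z_g})=-D\notin p\,\Z$. This proves (1). The classes we have used are $\overline G$-equivariant. When $\overline G$ acts freely on $Z_g$ they therefore come from $K^0(Z_g/G)$, as was asserted in the introduction.

We turn to (2). Given a map $(\M_g)_G\to N_\Gamma$, consider the composite
\[
F\colon\Omega G\xrightarrow{\ j\ }\M_g\to(\M_g)_G\to N_\Gamma .
\]
By \eqref{eq:AS}, the even cohomology of $N_\Gamma$ is spanned by components of Chern characters of vector bundles on $N_\Gamma$. By \eqref{eq:slopes}, $F^*$ sends each of these into $\Q[x]$. It sends the odd cohomology to zero. By Proposition~\ref{prop:approx}, the whole subring described in (2) is therefore carried by $\psi^*$ into the image of $\Q[x]$. For a suitable $V$, however, the equivariant class $\ch_{e_2}(\xi_V|_{Z_g})$ is carried to a nonzero primitive class of degree $2e_2\ge4$. So it does not belong to that subring. The last assertion of (2) is the case in which $N$ is a point and $\Gamma$ is a unitary group.

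It remains to prove (3), so let $G=SU(2)$. The fibration $\Omega G\to\M_G\to M_G$ is pulled back from the fibration $(L\g^*)_G\to G_G$, whose base is simply connected. In the latter, $x$ transgresses to a generator $\eta$ of $H^3_G(G;\Z)\cong\Z$. The axioms of a quasi-Hamiltonian space say that the pullback by $\Phi$ of the equivariant Cartan $3$-form is equivariantly exact \cite{AMM98}. Since $M$ is compact, $\Phi^*\eta$ is thus a torsion class.

It follows that a nonzero multiple of $x$ extends to a class $y\in H^2_G(\M;\Z)$. As $\M$ has the homotopy type of a $G$-CW complex, $y$ is the first Chern class of a $G$-line bundle \cite{LMS83}. We have $H^*(\Omega G;\Q)=\Q[x]$, so the Leray--Hirsch theorem gives
\[
H^{\mathrm{even}}_G(\M;\Q)=H^{\mathrm{even}}_G(M;\Q)[y].
\]
By \eqref{eq:AS}, this ring is generated by Chern classes of $G$-vector bundles. The first surjection in \eqref{eq:Kirwan} completes the proof.
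\end{proof}

We close with a version of the splitting theorem for bundles which are defined only on the compact space $Z_g$.

\begin{proposition}\label{prop:genus}
Let $c_i\in H^{2i}(\Omega G;\Q)$, for $1\le i\le n$, be classes which do not all lie in $\Q[x]$. Then for all sufficiently large $g$ the following holds. If $\tilde c_i\in H^{2i}(\M_g;\Q)$ satisfy $j^*\tilde c_i=c_i$, then no vector bundle of rank $n$ on $Z_g$ has Chern classes $\tilde c_1|_{Z_g},\dots,\tilde c_n|_{Z_g}$.
\end{proposition}

\begin{proof}
Take $\phi\colon P\to\Omega G$ as in the proof of Theorem~\ref{theorem:splitting}. The polynomial with coefficients $(-1)^i\phi^*c_i$ is not a product of linear factors with roots in $H^2(P;\Qbar)$. By Theorem~\ref{theorem:algebra}, the integrality of Lemma~\ref{lemma:Bott} fails for the sum of the $k$-th powers of its roots, for some $k$. Apply Proposition~\ref{prop:approx} to the restriction of $\phi$ to the $2k$-skeleton of $P$. A bundle on $Z_g$ as in the statement would pull back to a bundle on this skeleton which contradicts Lemma~\ref{lemma:Bott}.
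\end{proof}

\appendix
\section{Some commutative algebra in characteristic $p$}

Here we prove the algebraic statement used in Section~\ref{sec:James}. Degrees in this Appendix are half of the cohomological degrees. We grade $\Q[x_1,\dots,x_d]$ by $\deg x_j=m_j\ge1$, and we give the variable $T$ degree one.

\begin{theorem}\label{theorem:algebra}
Let $f\in\Q[x_1,\dots,x_d][T]$ be homogeneous and monic of degree $n$, and let $s_k$ be the sum of the $k$-th powers of its roots. Suppose that for all $k\ge1$ and all multi-indices $a$, the coefficient of $x^a$ in $s_k$ lies in $(k!/a!)\,\Z$. Then
\[
f=(T-\ell_1)\cdots(T-\ell_n),
\]
where each $\ell_i$ is a $\Qbar$-linear combination of the variables $x_j$ with $m_j=1$.
\end{theorem}

\begin{proof}
The existence of such a factorization amounts to the solvability of a finite system of polynomial equations, with rational coefficients, in the coefficients of the $\ell_i$. By the Nullstellensatz, it is enough to solve this system over $\overline\F_p$ for all large primes $p$.

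Let $\rho_1,\dots,\rho_N$ be the distinct roots of $f$, with multiplicities $\nu_1,\dots,\nu_N$. Put $f_0=\prod_i(T-\rho_i)$, a homogeneous element of $\Q[x][T]$. The Vandermonde formula gives
\[
\Delta:=\det\,(s_{i+l})_{0\le i,l<N}=\nu_1\cdots\nu_N\prod_{i<l}(\rho_i-\rho_l)^2 .
\]
This is a nonzero homogeneous polynomial of degree $\delta=N(N-1)$. Let $p$ be any prime such that
\[
p>(N+2)\delta+n,
\]
the coefficients of $f$ and $f_0$ are $p$-integral, and $\Delta$ is nonzero modulo $p$. Then $f_0$ is separable modulo $p$ and has the same roots there as $f$.

Put $\F=\overline\F_p$ and $A=\F[x_1,\dots,x_d]$. Let $\rho$ be a root of $f$ in an algebraic closure of $\F(x)$, and let $q$ be its minimal polynomial. Then $q$ is a monic, homogeneous, separable factor of $f_0$ in $A[T]$. The ring $R=A[\rho]$ is a graded domain, free over $A$ on the powers $\rho^i$ with $i<\deg q$. We prove the following statements.
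\begin{enumerate}
\item There are elements $b_j\in R$, homogeneous of degree $\delta$, such that
\begin{equation}\label{eq:Frobenius}
\Delta\,\rho^p=\sum_{m_j=1}b_j\,x_j^p .
\end{equation}
\item Each quotient $\beta_j=b_j/\Delta$ is annihilated by all the derivations $\partial/\partial x_l$.
\item Each $\beta_j$ lies in $\F$.
\end{enumerate}
Granting these, we have $\rho=\sum_j\beta_j^{1/p}x_j$, and the theorem follows.

For the first statement, let $I=(x_1^p,\dots,x_d^p)\subset A$. If $k\ge p$ and all $a_j<p$, then $k!/a!$ has positive $p$-adic valuation. By hypothesis, the reduction of $s_k$ therefore lies in $I$ for all $k\ge p$. Divide $T^p$ by the monic polynomial $f_0$, and write the remainder as $\sum_{i<N}v_iT^i$, with $v_i\in\Z_{(p)}[x]$. Multiplying by $T^l$ and summing over the roots of $f$, we obtain
\[
\sum_{i<N}v_i\,s_{i+l}=s_{p+l},\qquad 0\le l<N .
\]
By Cramer's rule, the reduction of $\Delta v_i$ lies in $I$ for each $i$. Hence $\Delta\rho^p=\sum_jb_jx_j^p$ with $b_j\in R$. We may take $b_j$ homogeneous of degree $\delta+p-pm_j$. This degree is negative when $m_j\ge2$, and in that case $b_j=0$. This proves \eqref{eq:Frobenius}.

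For the second statement, let $\partial=\partial/\partial x_l$. Since $q$ is separable, $\partial$ extends uniquely to the fraction field of $R$, and $q'(\rho)\,\partial\rho=-(\partial q)(\rho)$ lies in $R$. Dividing \eqref{eq:Frobenius} by $\Delta$ and differentiating, we find
\[
\sum_j(\partial\beta_j)\,x_j^p=0 .
\]
The elements $b_j'=\Delta^2q'(\rho)\,\partial\beta_j$ lie in $R$, and they are homogeneous of degree at most $2\delta+N<p$. Expand the relation $\sum_jb_j'x_j^p=0$ in the basis of powers of $\rho$. We obtain relations $\sum_jw_jx_j^p=0$ in $A$, where each $w_j$ has degree less than $p$ in every variable. In a monomial of $w_jx_j^p$, the variable $x_j$ is the only one with exponent at least $p$. So no cancellation is possible, and all $w_j$ vanish. Hence $b_j'=0$, and $\partial\beta_j=0$.

For the third statement, let $X^e+t_1X^{e-1}+\dots+t_e$ be the minimal polynomial of $\beta_j$ over $\F(x)$, so that $e\le N$. The elements $\Delta^it_i$ are the coefficients of the minimal polynomial of $b_j$. Since $b_j$ is homogeneous and integral over the normal ring $A$, the element $\Delta^it_i$ lies in $A$ and is homogeneous of degree $i\delta$.

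Now differentiate the equation satisfied by $\beta_j$. By (2) we obtain an equation of lower degree, so every $\partial t_i/\partial x_l$ vanishes. Thus $t_i$ is a $p$-th power in $\F(x)$. Its denominator, in lowest terms, is then a $p$-th power which divides $\Delta^i$. Since $\deg\Delta^i\le N\delta<p$, this denominator is constant. So $t_i$ is a homogeneous polynomial of degree zero, that is, $t_i\in\F$. As $\F$ is algebraically closed, $\beta_j\in\F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM76}
J.~F. Adams and Z.~Mahmud.
\newblock Maps between classifying spaces.
\newblock {\em Invent. Math.}, 35:1--41, 1976.

\bibitem{AMM98}
A.~Alekseev, A.~Malkin, and E.~Meinrenken.
\newblock Lie group valued moment maps.
\newblock {\em J. Diff. Geom.}, 48:445--495, 1998.

\bibitem{AB83}
M.~F. Atiyah and R.~Bott.
\newblock The Yang--Mills equations over Riemann surfaces.
\newblock {\em Philos. Trans. Roy. Soc. London Ser. A}, 308:523--615, 1983.

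\bibitem{AS69}
M.~F. Atiyah and G.~B. Segal.
\newblock Equivariant $K$-theory and completion.
\newblock {\em J. Diff. Geom.}, 3:1--18, 1969.

\bibitem{BV74}
W.~Barth and A.~Van de Ven.
\newblock A decomposability criterion for algebraic 2-bundles on projective spaces.
\newblock {\em Invent. Math.}, 25:91--106, 1974.

\bibitem{Bot58}
R.~Bott.
\newblock The space of loops on a Lie group.
\newblock {\em Michigan Math. J.}, 5:35--61, 1958.

\bibitem{BTW04}
R.~Bott, S.~Tolman, and J.~Weitsman.
\newblock Surjectivity for Hamiltonian loop group spaces.
\newblock {\em Invent. Math.}, 155:225--251, 2004.

\bibitem{DZ87}
W.~Dwyer and A.~Zabrodsky.
\newblock Maps between classifying spaces.
\newblock In {\em Algebraic topology, Barcelona 1986}, Lecture Notes in Math. 1298, pages 106--119. Springer, 1987.

\bibitem{Fed93}
R.~Fedder.
\newblock A Frobenius characterization of rational singularity in 2-dimensional graded rings.
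\newblock {\em Trans. Amer. Math. Soc.}, 340:655--668, 1993.

\bibitem{Har98}
N.~Hara.
\newblock A characterization of rational singularities in terms of injectivity of Frobenius maps.
\newblock {\em Amer. J. Math.}, 120:981--996, 1998.

\bibitem{HL07}
M.~Harada and G.~D. Landweber.
\newblock Surjectivity for Hamiltonian $G$-spaces in $K$-theory.
\newblock {\em Trans. Amer. Math. Soc.}, 359:6001--6025, 2007.

\bibitem{HS10}
M.~Harada and P.~Selick.
\newblock Kirwan surjectivity in $K$-theory for Hamiltonian loop group quotients.
\newblock {\em Q. J. Math.}, 61:69--86, 2010.

\bibitem{HH90}
M.~Hochster and C.~Huneke.
\newblock Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem.
\newblock {\em J. Amer. Math. Soc.}, 3:31--116, 1990.

\bibitem{JO96}
S.~Jackowski and B.~Oliver.
\newblock Vector bundles over classifying spaces of compact Lie groups.
\newblock {\em Acta Math.}, 176:109--143, 1996.

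\bibitem{Jam55}
I.~M. James.
\newblock Reduced product spaces.
\newblock {\em Ann. of Math.}, 62:170--197, 1955.

\bibitem{Kir84}
F.~Kirwan.
\newblock {\em Cohomology of quotients in symplectic and algebraic geometry}.
\newblock Mathematical Notes 31. Princeton University Press, 1984.

\bibitem{LMS83}
R.~K. Lashof, J.~P. May, and G.~B. Segal.
\newblock Equivariant bundles with abelian structural group.
\newblock {\em Contemp. Math.}, 19:167--176, 1983.

\bibitem{McG97}
C.~A. McGibbon.
\newblock Infinite loop spaces and Neisendorfer localization.
\newblock {\em Proc. Amer. Math. Soc.}, 125:309--313, 1997.

\bibitem{Not91}
D.~Notbohm.
\newblock Maps between classifying spaces.
\newblock {\em Math. Z.}, 207:153--168, 1991.

\bibitem{Tyu76}
A.~N. Tyurin.
\newblock Vector bundles of finite rank over infinite varieties.
\newblock {\em Math. USSR Izv.}, 10:1187--1204, 1976.

\end{thebibliography}

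\end{document}
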